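\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\crit}{crit}

\begin{document}
\title[Errors-in-variables regression with a rough design]{Minimax and adaptive estimation in an errors-in-variables regression model with a rough design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe $n$ i.i.d. copies of $Y=f(X)+\xi$, $Z=X+\varepsilon$, where the law of $\varepsilon$ is known. Comte and Taupin estimated $f$ adaptively at the slower of the rates for $fg$ and for the density $g$ of $X$, and asked what happens when $f$ is smoother than $g$. We assume only that $g$ is bounded above and below near the interval of estimation. For the whole scale of ordinary smooth and super smooth regression functions and errors, we determine the minimax $\LL_2$-risk and attain it adaptively. The bounds match up to constants, except when $f$ and the errors are both super smooth, where their logarithms are equivalent. On Sobolev classes a rough design costs nothing. On super smooth classes new rates appear. For instance, if the error density is smoother than $f$, the usable frequency band is half that of density deconvolution.
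\end{abstract}
\maketitle

\noindent\emph{Keywords.} Adaptive estimation. Deconvolution. Errors-in-variables. Minimax rates. Rough design.

\section{Introduction}

Let $(Y_i,Z_i)$, $i=1,\dots,n$, be independent copies of
\begin{equation}\label{model}
Y=f(X)+\xi,\qquad Z=X+\varepsilon,
\end{equation}
where $\E(\xi\mid X)=0$ and $\varepsilon$ is independent of $(X,\xi)$. The density $f_\varepsilon$ of $\varepsilon$, which includes the noise level, is known. The law $P$ of $X$ is unknown, and has a density $g$ on $I=[-1,1]$. We estimate $f$ on $A=[-b,b]$, where $0<b<1$.

Most estimators in this model divide a deconvolution estimator of $\ell=fg$ by one of $g$. Fan and Truong~(1993) found the minimax rates when $f$ and $g$ have the same finite smoothness. Comte and Taupin~(2007) built an adaptive ratio estimator for ordinary smooth and super smooth functions and errors. Their main result (Theorem~3.2 of the arXiv version) bounds its risk by the sum of the oracle risks for $\ell$ and for $g$, provided that $g$ has Sobolev regularity above $1/2$ and that $\E\xi^8<\infty$. They left open the optimal rate when $f$ is smoother than $g$. The adaptive multivariate estimator of Chichignoud \textit{et al.}~(2017) is also a ratio.

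Two earlier works reduce the role of $g$. Delaigle, Fan and Carroll~(2009) introduced local polynomial estimators whose leading bias does not involve $g$; see also Huang and Zhou~(2017). Their results are pointwise asymptotics for a fixed degree, a deterministic bandwidth and a smooth design. For parametric $f$, Butucea and Taupin~(2008) used a weighted and deconvolved least squares criterion, whose rate is governed by the smoothness of the weighted regression function. To our knowledge, neither adaptive rates for a design with no smoothness nor the corresponding minimax rates on super smooth classes were known.

We determine these rates over the whole scale of classes used by Comte and Taupin. No smoothness of $g$ is assumed, no term involving the estimation of $g$ remains, and three conditional moments of $Y$ suffice. The lower bounds hold even when $\xi$ is independent of $X$ and has a known Gaussian law, so that all conditional moments of $Y$ carry information on $f$. One might expect that $f$ can always be estimated at the rate of density deconvolution for the same smoothness. We prove this for Sobolev classes and disprove it in general.

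Section~2 defines the estimators. Section~3 states and discusses the upper and lower bounds. Section~4 contains the proofs.

\section{Description of the estimators}

Write $u^*(t)=\int e^{itx}u(x)dx$, with the same notation for finite measures. Let $\|\cdot\|_A$ be the norm of $\LL_2(A)$, and $\sinc x=\sin(x)/x$. A function has \emph{bandwidth} $m$ if its Fourier transform is supported in $[-m,m]$. We set $\bar Y_i=Y_i\ind_{\{|Y_i|\le n^{1/4}\}}$ and $F=f_\varepsilon^*$, and we assume that
\begin{equation}\tag{$\mathbf{A_1}$}\label{A1}
f_\varepsilon\in\LL_2(\R),\qquad |F(t)|\ge\kappa_0(1+t^2)^{-\alpha/2}e^{-\beta|t|^\rho}\quad(t\in\R),
\end{equation}
with $\kappa_0>0$. Either $\rho=\beta=0$ and $\alpha>1/2$ (ordinary smooth errors), or $\rho,\beta>0$ and $\alpha\ge0$ (super smooth errors). We use one estimator $\tilde f$ for each type of error.

\subsection{Construction for ordinary smooth errors}

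Let $q=\lceil\alpha\rceil+1$ and $W(x)=(1-x^2)_+^{2q}$. Let $K_n$ be the least power of two with $K_n\ge\ln n$, and let $\mathcal M_n$ be the set of $m\in\{1,2,4,\dots\}$ with $m^{2\alpha+1}\le n$. For $m\in\mathcal M_n$ put
$$k=\min(m,K_n),\qquad D=m/k.$$
Divide $A$ into $D$ equal cells with centres $x_j$, and set $I_j=[x_j-1/D,x_j+1/D]$ and $W_j(x)=W(D(x-x_j))$. The windows $I_j$ lie in $I$, and each point belongs to at most $1+1/b$ of them.

Let $\mathcal P_k$ be the space of $D$-tuples $Q=(Q_j)$ of real polynomials of degree less than $k$. Tuples are multiplied componentwise. Define
$$|Q|_m^2=\sum_j\int W_jQ_j^2,\qquad \Psi_Q=\sum_jW_jQ_j,\qquad
u_Q(z)=\frac1{2\pi}\int e^{itz}\frac{\Psi_Q^*(-t)}{F(t)}dt .$$
By Fourier inversion, $\E(u_Q(Z)\mid X,Y)=\Psi_Q(X)$. This is the correction of Delaigle, Fan and Carroll~(2009), used here with a growing degree. With $M$ as in \eqref{A2} below, let $\mathcal B_m$ be the set of $p\in\mathcal P_k$ such that $|p_j|\le5M$ on $I_j$ for all $j$. Let $\hat p$ minimize over $\mathcal B_m$ the convex contrast
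$$\hat\Gamma_m(p)=\sup_{Q\in\mathcal P_k,\ |Q|_m\le1}\ \frac1n\sum_{i=1}^n\big[\bar Y_iu_Q(Z_i)-u_{pQ}(Z_i)\big],$$
and let $\hat f_m$ equal $\hat p_j$ on the $j$th cell.

We select $m$ in the manner of Goldenshluger and Lepski~(2011). With $\sigma_m=\kappa(m^{2\alpha+1}/n)^{1/2}$, let $\tilde f=\hat f_{\hat m}$, where $\hat m$ minimizes over $\mathcal M_n$
$$\crit(m)=\max_{m'\in\mathcal M_n,\ m'\ge m}\big(\|\hat f_m-\hat f_{m'}\|_A-2\sigma_{m'}\big)_++2\sigma_m .$$

\subsection{Construction for super smooth errors}

Here we take the smoothest regression function that fits the data together with some design. The principle goes back at least to Donoho~(1988). For large $n$, set
$$T=\Big(\frac{\ln n}{2\beta}\Big)^{1/\rho},\quad \eta=\frac1{\ln\ln n},\quad \Lambda=n^{\eta^2},\quad \tau=\frac\Lambda{\sqrt n},\quad \bar m=\frac{(1-\eta)T}2 .$$
For $\theta\in\R$ and $m>0$, define $\|u\|_{(\theta)}$ and $u_{[m]}$ by
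$$\|u\|_{(\theta)}^2=\frac1{2\pi}\int|u^*(t)|^2e^{2\theta|t|^\rho}dt,\qquad u_{[m]}^*=u^*\ind_{[-m,m]}.$$
Fix $\chi:\R\to[0,1]$, supported in $I$ and equal to $1$ on $A$, with $|\chi^*(t)|\le C_se^{-|t|^s}$ for every $s\in(0,1)$; see H\"ormander~(1990, Section~1.3). Put $\bar w=(\chi_{[\eta T/4]})^2$. Define $\hat g$ and $\hat\ell$ by
$$\hat g^*(t)=\frac{\ind_{\{|t|\le T\}}}{nF(t)}\sum_{j=1}^ne^{itZ_j},\qquad
\hat\ell^*(t)=\frac{\ind_{\{|t|\le T\}}}{nF(t)}\sum_{j=1}^n\bar Y_je^{itZ_j}.$$

A \emph{candidate} is a triple $(h,\nu,\bar h)$, where $h$ is a bounded real Borel function, $\nu$ is a probability measure, and $\bar h$ is real and continuous with $\|\bar h\|_2\le\Lambda$. It is \emph{compatible} if
\begin{equation}\label{compat}
\|\hat g-\nu\|_{(-\beta)}+\|\hat\ell-h\nu\|_{(-\beta)}<\tau .
\end{equation}
Consider the sets of candidates
\begin{align*}
\mathcal H_j&=\{h=\bar h,\ \|h\|_{(j\eta)}\le\Lambda\},\\
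\mathcal K_j&=\Big\{\bar h\text{ has bandwidth }\bar m,\ \int\bar w(h-\bar h)^2d\nu\le2^{-j}\Big\}.
\end{align*}
In the list $\mathcal H_n,\dots,\mathcal H_1,\mathcal K_n,\dots,\mathcal K_1$, take the first set that contains a compatible candidate, select one, and put $\tilde f=\bar h$. If there is none, put $\tilde f=0$.

The selection can be made measurable. Fix in each set a sequence whose image under $(h,\nu,\bar h)\mapsto(\nu,h\nu)$ is dense in the image of the set for $\|\cdot\|_{(-\beta)}$, and select its first compatible term. Since \eqref{compat} is strict, such a term exists whenever the set contains a compatible candidate.

\section{Rates of convergence and adaptivity}

\subsection{Assumptions}

Fix $M>0$ and $0<g_0<1/2<g_1$. We assume that
\begin{align}
&\|f\|_\infty\le M\quad\text{and}\quad\E(|Y|^3\mid X)\le M^3,\tag{$\mathbf{A_2}$}\label{A2}\\
&\text{the restriction of $P$ to $I$ has a density $g$ with }g_0\le g\le g_1.\tag{$\mathbf{A_3}$}\label{A3}
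\end{align}
Outside $I$ the law $P$ is arbitrary. Smoothness is measured by the classes
$$\mathcal S_{a,r,B}(L)=\Big\{h\in\LL_2(\R):\ \|h\|_{\mathcal S}^2=\int|h^*(t)|^2(1+t^2)^ae^{2B|t|^r}dt\le L\Big\},$$
where $L>0$ and either $r=B=0$ and $a>0$, or $r,B>0$ and $a\ge0$. The regularity condition is the following.
\begin{itemize}
\item[$(\mathbf R)$] If $r>0$, then $f$ is continuous and belongs to $\mathcal S_{a,r,B}(L)$. If $r=0$, then $f$ agrees on $I$ with some $f^\circ\in\mathcal S_{a,0,0}(L)$ such that $\|f^\circ\|_\infty\le M$.
\end{itemize}
Let $\mathcal F$ be the set of models \eqref{model} satisfying \eqref{A2}, \eqref{A3} and $(\mathbf R)$.

For the lower bounds only, we assume that $f_\varepsilon$ is bounded away from zero on some interval, that $F$ is locally absolutely continuous, and that
\begin{equation}\tag{$\mathbf{A_4}$}\label{A4}
|F(t)|+|F'(t)|\le\kappa_1(1+t^2)^{-\alpha'/2}e^{-\beta|t|^\rho}\quad\text{a.e.},
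\end{equation}
where $\alpha'=\alpha$ if $\rho=0$, and $\alpha'$ is any real number if $\rho>0$. We refer to these three conditions together as \eqref{A4}. Laplace, Cauchy and Gaussian errors satisfy \eqref{A1} and \eqref{A4}.

\subsection{Risk bound for ordinary smooth errors}

Define the approximation error
$$e_m^2(f)=\min_{p\in\mathcal B_m}\sum_j\int_{I_j}(f-p_j)^2 ,$$
which does not depend on $g$.

\begin{prop}\label{oracle}
Assume \eqref{A1}--\eqref{A3} with $\rho=0$. If $\kappa$ exceeds a constant depending only on $f_\varepsilon,b,g_0,M$, then for all $n\ge3$,
$$\E\|\tilde f-f\|_A^2\le C\min_{m\in\mathcal M_n}\Big\{\max_{m'\in\mathcal M_n,\ m'\ge m}e_{m'}^2(f)+\frac{m^{2\alpha+1}}n\Big\},$$
where $C$ depends only on $f_\varepsilon,b,g_0,g_1,M,\kappa$.
\end{prop}

\subsection{Minimax rates and adaptation}

The rates $\Phi_n$ are given in Table~\ref{rates}. One entry needs a definition. For $c>0$ and a finite positive measure $\mu$ on $I$, let
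\begin{equation}\label{green}
U_c(z)=-\int\ln\Big|\tanh\frac{\pi(z-y)}{4c}\Big|\,d\mu(y).
\end{equation}
This is the Green potential of $\mu$ in the strip $|\Im z|<c$. For $B>\beta$, Lemma~\ref{equil} provides $\mu$ such that $U_B+U_\beta=1$ on $I$. We set
$$\gamma_*=\min_{x\in A}U_B(x).$$
Since $U_B>U_\beta>0$ on $\R$, we have $1/2<\gamma_*<1$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|c|}\hline
errors & regression function & $\Phi_n$\\\hline\hline
$\rho=0$ & $r=0$ & $n^{-2a/(2a+2\alpha+1)}$\\
 & $0<r\le1$ & $(\ln n)^{(2\alpha+1)/r}/n$\\
 & $r>1$ & $(\ln n/\ln\ln n)^{2\alpha+1}/n$\\\hline
$\rho>0$ & $r=0$ & $(\ln n)^{-2a/\rho}$\\
 & $0<r<\rho$ & $\exp\{-2B(T/2)^r\}$\\
 & $r\ge\rho$ & $n^{-\gamma}$\\\hline
\end{tabular}

\medskip
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c||c|c|c|}\hline
$\gamma$ & $0<\rho<1$ & $\rho=1$ & $\rho>1$\\\hline\hline
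$r=\rho$ & $\dfrac B{\max(B+\beta,2^\rho\beta)}$ & $\dfrac B{2\beta}$ if $B\le\beta$; \ $\gamma_*$ if $B>\beta$ & $\min\Big(\dfrac12,\dfrac B{2^\rho\beta}\Big)$\\\hline
$r>\rho$ & $1$ & $1$ & $\dfrac{1-1/r}{2-1/r-1/\rho}$\\\hline
\end{tabular}

\medskip
\caption{Minimax rates, with $T=(\ln n/(2\beta))^{1/\rho}$.}\label{rates}
\end{table}

\begin{thm}[Adaptive estimation of $f$]\label{upper}
Assume \eqref{A1}, and if $\rho=0$ take $\kappa$ as in Proposition~\ref{oracle}. The estimator $\tilde f$ does not depend on $(a,r,B,L)$, and for all values of these parameters, as $n\to\infty$,
$$\sup_{\mathcal F}\E\|\tilde f-f\|_A^2\le
\begin{cases}C\Phi_n&\text{if }r=0\text{ or }\rho=0,\\ \Phi_n^{1+o(1)}&\text{if }r>0\text{ and }\rho>0.\end{cases}$$
\end{thm}

\begin{thm}[Optimality]\label{lower}
Assume \eqref{A1} and \eqref{A4}. For all $(a,r,B,L)$ there is $c>0$ such that, as $n\to\infty$,
$$\inf_{\hat f}\sup_{\mathcal F}\E\|\hat f-f\|_A^2\ge
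\begin{cases}c\,\Phi_n&\text{if }r=0\text{ or }\rho=0,\\ \Phi_n^{1+o(1)}&\text{if }r>0\text{ and }\rho>0.\end{cases}$$
This remains true if $\xi$ is required to be independent of $X$, with a known nondegenerate centred Gaussian law such that $\E|\xi|^3<M^3$.
\end{thm}

\noindent\textbf{Comments on the rates.}
For Sobolev classes, Comte and Taupin obtain the rates of Table~\ref{rates} with $a$ replaced by $\min(a_\ell,a_g)$, where $a_\ell$ and $a_g>1/2$ are the regularities of $\ell$ and $g$. Under their assumptions, $g$ is continuous and positive near the set of estimation, and $f=\ell/g$ has local regularity at least $\min(a_\ell,a_g)$. After covering and rescaling, Theorem~\ref{upper} therefore recovers their Sobolev rates. It improves on them whenever $f$ is smoother than $g$.

For $\rho=0$ and $r\le1$, the rate is that of density deconvolution. For $\rho=0$ and $r>1$, the effective dimension is $\ln n/\ln\ln n$, as for entire functions observed without errors on a bounded interval (Ibragimov~(2001)).

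For $0<r<\rho$, density deconvolution has the rate $\exp\{-2BT^r(1+o(1))\}$ (Butucea and Tsybakov~(2008)). So does the ratio estimator when $\ell$ and $g$ both lie in $\mathcal S_{a,r,B}(L)$. With a rough design, $T$ must be replaced by $T/2$. The cause is aliasing: an invisible oscillation of $g$ at a frequency just above $T$ hides a change of phase of $f$ at half that frequency.

For $r\ge\rho>1$, no amount of smoothness of $f$ gives a nearly parametric rate. With Gaussian errors, $\gamma\le1/2$ for $r=2$, and $\gamma$ increases only to $2/3$ as $r\to\infty$.

\section*{Concluding remarks}

Theorems~\ref{upper} and~\ref{lower} cover all values of the smoothness parameters. When $r,\rho>0$, they give an equivalent of the logarithm of the minimax risk, and we do not determine the lower order factors. The lower bounds concern the design class \eqref{A3}, and the designs used to prove them have atoms outside $I$. On smaller design classes faster rates are possible, as the ratio estimator shows when $g$ is itself super smooth.

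For $\rho=0$, the estimator adapts to $(a,r,B,L)$ but uses the bounds $g_0$ and $M$. For $\rho>0$, it uses none of the constants defining $\mathcal F$, but we make no claim about its computational cost.

\section{Proofs}

The positive constants $c$ and $C$ may change from line to line. Except in Section~\ref{s41}, $n$ is assumed large.

\subsection{Proof of Proposition \ref{oracle}}\label{s41}

\begin{lem}\label{bern}
For $Q\in\mathcal P_{2k}$ with $|Q|_m\le1$, we have
$$\|\Psi_Q\|_2\le C,\qquad\|u_Q\|_2\le Cm^\alpha,\qquad\|u_Q\|_\infty\le Cm^{\alpha+1/2},$$
where $C$ depends only on $\alpha,\kappa_0,b$.
\end{lem}

\begin{proof}
The orthogonal polynomial $y$ of degree $l$ for the weight $(1-x^2)^s$ on $I$ satisfies $((1-x^2)^{s+1}y')'=-l(l+2s+1)(1-x^2)^sy$. Expanding a polynomial $R$ of degree at most $l$ in this basis gives
$$\int_I(1-x^2)^{s+1}(R')^2\le l(l+2s+1)\int_I(1-x^2)^sR^2 .$$
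By iteration, $\int_I(1-x^2)^{2q+i}(R^{(i)})^2\le Ck^{2i}\int WR^2$ for $i\le q$ and $\deg R<2k$. Since $|W^{(q-i)}|\le C(1-x^2)^{q+i}$ on $I$, Leibniz's formula yields $\|(WR)^{(q)}\|_2^2\le Ck^{2q}\int WR^2$. Rescaling, and using the bounded overlap of the windows, we obtain
$$\int|\Psi_Q^*(t)|^2(1+|t/m|^{2q})dt\le C .$$
The three bounds follow from \eqref{A1}, Parseval's formula and the Cauchy--Schwarz inequality, because $q\ge\alpha+1$.
\end{proof}

Let $\nu_1(Q)$ and $\nu_0(Q)$ be the centred empirical means of $\bar Yu_Q(Z)$ and $u_Q(Z)$. Put $\mathcal N_m=\sup|\nu_1|+5M\sup|\nu_0|$, with suprema over the unit ball of $\mathcal P_{2k}$. Put also
$$\Gamma_m(p)=\sup_{Q\in\mathcal P_k,\ |Q|_m\le1}\sum_j\int W_jQ_j(f-p_j)g .$$
By \eqref{A2},
\begin{equation}\label{trunc}
\E(|Y-\bar Y|\mid X)\le M^3n^{-1/2}.
\end{equation}
For $p\in\mathcal B_m$ we have $|pQ|_m\le5M|Q|_m$. Hence $|\hat\Gamma_m-\Gamma_m|\le\mathcal N_m+Cn^{-1/2}$ on $\mathcal B_m$.

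Let $p$ attain $e_m(f)$, so that $\Gamma_m(p)\le g_1e_m(f)$. Testing with $Q$ proportional to $\hat p-p$, we find
$$g_0|\hat p-p|_m\le\Gamma_m(\hat p)+\Gamma_m(p)\le2g_1e_m(f)+2\mathcal N_m+Cn^{-1/2}.$$
As $W_j\ge(1-b^2)^{2q}$ on the $j$th cell, it follows that
\begin{equation}\label{fixedm}
\|\hat f_m-f\|_A\le C_1\mathcal N_m+C(e_m(f)+n^{-1/2}),\qquad C_1=2g_0^{-1}(1-b^2)^{-q}.
\end{equation}

We use Talagrand's inequality in the following form (Comte and Taupin~(2007), Lemma~4.1 of the arXiv version). Let $\nu$ be a centred empirical mean, indexed by a countable class of functions bounded by $M_1$ and with variances at most $v$. If $\E\sup|\nu|\le H$, then, with universal constants,
$$\E\big[\sup|\nu|^2-6H^2\big]_+\le C\Big(\frac vne^{-cnH^2/v}+\frac{M_1^2}{n^2}e^{-cnH/M_1}\Big).$$
We apply it to $\nu_0$ and $\nu_1$ on a countable dense subset of the unit ball. By Lemma~\ref{bern}, we may take $M_1=Cn^{1/4}m^{\alpha+1/2}$. For an orthonormal basis $(Q^l)$ of $\mathcal P_{2k}$,
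$$\sum_lu_{Q^l}(z)^2=\sup_{|Q|_m\le1}u_Q(z)^2\le Cm^{2\alpha+1},$$
so we may take $H^2=Cm^{2\alpha+1}/n$. Finally, $\E(Y^2\mid Z)\le M^2$ and $\E u_Q(Z)^2\le\|f_\varepsilon\|_2\|u_Q\|_2\|u_Q\|_\infty$, so we may take $v=Cm^{2\alpha+1/2}$.

The resulting bound is $C(n^{-1}m^{2\alpha+1/2}e^{-c\sqrt m}+e^{-cn^{1/4}})$, whose sum over $\mathcal M_n$ is $O(1/n)$. For $\kappa$ large enough, the variable $\zeta=\max_m(C_1\mathcal N_m-\sigma_m)_+$ therefore satisfies $\E\zeta^2\le C/n$.

Fix $m$. By \eqref{fixedm},
$$\crit(m)\le2\sigma_m+2\zeta+C\big(\max_{m'\ge m}e_{m'}(f)+n^{-1/2}\big).$$
The distance $\|\hat f_{\hat m}-\hat f_m\|_A$ is at most $\crit(\hat m)+2\sigma_m$ if $\hat m\le m$, and at most $\crit(m)+2\sigma_{\hat m}$ otherwise. Both bounds are at most $2\crit(m)$. Together with \eqref{fixedm}, this proves the proposition. \hfill$\Box$

\subsection{Proof of Theorem \ref{upper} for ordinary smooth errors}

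Let $r=0$. Convolve $f^\circ$ with the de la Vall\'ee Poussin kernel whose transform is $1$ on $[-m/16,m/16]$ and vanishes outside $[-m/8,m/8]$. The result $h$ satisfies $\|h\|_\infty\le3M$ and $\|h-f^\circ\|_2\le Cm^{-a}$. By Bernstein's inequality, $\|h^{(k)}\|_\infty\le3M(m/8)^k$. On $I_j$, the Taylor polynomial of $h$ at $x_j$ of degree $k-1$ thus differs from $h$ by at most $3M(k/8)^k/k!\le3Me^{-k}$. These polynomials form an element of $\mathcal B_m$, whence
$$e_m(f)\le C(m^{-a}+e^{-k})\le C(m^{-a}+n^{-1}).$$
Apply Proposition~\ref{oracle} with $m\asymp n^{1/(2a+2\alpha+1)}$.

Let $r>0$. The Cauchy--Schwarz inequality gives $\|f^{(k)}\|_\infty\le C^kk^{k/r}$, so the Taylor remainder of $f$ on $I_j$ is at most $(Ck^{1/r}/m)^k$. For a large constant $C'$, this is at most $1/n$ for all $m\ge C'(\ln n)^{1/r}$ if $r\le1$, and for all $m\ge C'\ln n/\ln\ln n$ if $r>1$. In the second case we use $k\le m$ to bound the remainder by $(Ck^{1/r-1})^k$. For all these $m$ we have $e_m(f)\le C/n$, and Proposition~\ref{oracle} gives the result. \hfill$\Box$

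\subsection{The measure defining $\gamma_*$}

For a finite positive measure $\mu$ on $I$, set
$$\phi_\mu(z)=\int\ln|z-y|\,d\mu(y),\qquad H_c(z)=\int\ln\frac{\tanh(\pi(z-y)/(4c))}{z-y}\,d\mu(y).$$
We take the branch that is real on $\R$. Then $H_c$ is analytic in $|\Im z|<2c$, and $U_c=-\phi_\mu-\Re H_c$ there.

Let $\mathsf T_j$ be the Chebyshev polynomials and $d\varpi=dx/(\pi\sqrt{1-x^2})$ on $I$. The classical expansion $\ln|x-y|=-\ln2-\sum_{j\ge1}2j^{-1}\mathsf T_j(x)\mathsf T_j(y)$ gives
\begin{equation}\label{cheb}
\int\phi_\mu\,d\varpi=-\mu(I)\ln2,\qquad\int\phi_\mu\mathsf T_j\,d\varpi=-\frac1j\int\mathsf T_j\,d\mu\quad(j\ge1).
\end{equation}

\begin{lem}\label{equil}
There is a finite positive measure $\mu$ on $I$ such that $\phi_\mu$ is continuous on $\mathbb C$ and $U_B+U_\beta=1$ on $I$.
\end{lem}

\begin{proof}
Let $K(x)=\ln\coth(\pi|x|/(4B))+\ln\coth(\pi|x|/(4\beta))$. This kernel is positive and lower semicontinuous, with a logarithmic singularity. Hence some probability measure $\mu_0$ on $I$ minimizes $\iint K(x-y)d\mu_0(x)d\mu_0(y)$, with a value $V\in(0,\infty)$. The variational conditions give $K*\mu_0\ge V$ almost everywhere on $I$, and $K*\mu_0\le V$ on the support of $\mu_0$. Since $K$ is convex and decreasing on $(0,\infty)$, the second inequality extends to every component of the complement of the support.

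Thus $\mu=\mu_0/V$ satisfies $U_B+U_\beta=1$, that is $2\phi_\mu=-1-H_B-H_\beta$, almost everywhere on $I$. The right-hand side is analytic near $I$. By \eqref{cheb}, the moments $\int\mathsf T_jd\mu$ decay geometrically, so $\mu\le C\varpi$. Consequently $\phi_\mu$ is continuous, and the identity holds on all of $I$.
\end{proof}

\subsection{Proof of Theorem \ref{upper} for super smooth errors}

We write $x\preceq y$ if $x\le n^{o(1)}y$, where the $o(1)$ is deterministic and uniform over $\mathcal F$. Note that $\Lambda\preceq1$, that $\Lambda$ exceeds every power of $\ln n$, and that $e^{\beta T^\rho}=\sqrt n$.

Splitting the integral at $2^{1/\rho}m$ shows that $\int_m^\infty e^{-2\theta t^\rho}dt\le C(m+\theta^{-1/\rho})e^{-2\theta m^\rho}$ for $\theta>0$. Hence, for continuous $h\in\LL_2(\R)$,
\begin{equation}\label{tail}
\|h-h_{[m]}\|_\infty\le C(m+\theta^{-1/\rho})^{1/2}e^{-\theta m^\rho}\|h\|_{(\theta)}.
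\end{equation}
By the choice of $\chi$, for every $s\in(0,1)$,
\begin{equation}\label{wbar}
\bar w\le2\text{ on }\R,\qquad\bar w\ge1/2\text{ on }A,\qquad\bar w\le C_se^{-(\eta T)^s}\text{ outside }I.
\end{equation}

\begin{lem}
With probability at least $1-2n^{-2}$, the pair $(h,\nu)=(f,P)$ satisfies \eqref{compat}.
\end{lem}

\begin{proof}
Let $S(t)$ be the centred empirical mean of $\bar Ye^{itZ}$. By \eqref{A1}, \eqref{trunc} and the integral bound above,
$$\|\hat\ell-fP\|_{(-\beta)}\le CT^\alpha\|S\|_{\LL_2[-T,T]}+C\sqrt{T/n}.$$
Bernstein's inequality for sums gives $(\E|S(t)|^p)^{1/p}\le Cp/\sqrt n$ for $p\ge2$. By the inequalities of Minkowski and Markov with $p=2\ln n$, we have $\|S\|_{\LL_2[-T,T]}\le C\ln n\sqrt{T/n}$ with probability at least $1-n^{-2}$. The same argument applies to $\hat g$, and both bounds are $o(\tau)$.
\end{proof}

Since $\|\tilde f\|_2\le\Lambda$, the exceptional event contributes $o(1/n)$ to the risk. We work on its complement. In each case below, $(f,P)$ is part of a candidate in the list, so some compatible candidate $(h,\nu,\tilde f)$ is selected.

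\begin{lem}\label{basic}
Let $h_0,h_1\in\LL_2(\R)$ be real with finite bandwidth, and let $d=h_1-h_0$. For every bounded continuous $\psi\in\LL_2(\R)$,
\begin{multline}\label{B1}
\Big|\int\psi d\,dP\Big|\le2\tau\big(\|\psi\|_{(\beta)}+\|\psi h_1\|_{(\beta)}\big)\\
+\int|\psi||h-h_1|\,d\nu+\int|\psi||f-h_0|\,dP .
\end{multline}
If $\psi=wd$, where $w\ge0$ is bounded and has finite bandwidth, then
\begin{multline}\label{B2}
\int wd^2dP\le C\tau\big(\|\psi\|_{(\beta)}+\|\psi h_0\|_{(\beta)}+\|\psi h_1\|_{(\beta)}\big)\\
+2\int w(h-h_1)^2d\nu+2\int w(f-h_0)^2dP .
\end{multline}
\end{lem}

\begin{proof}
We have the identity of measures
$$(h_1-h_0)P=h_1(P-\nu)+(h\nu-fP)-(h-h_1)\nu+(f-h_0)P .$$
Both $P-\nu$ and $h\nu-fP$ have $\|\cdot\|_{(-\beta)}$-norm at most $2\tau$, so Parseval's formula gives \eqref{B1}. For \eqref{B2}, apply $|xy|\le x^2/4+y^2$ in the last two integrals of \eqref{B1}, and use
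$$\int wd^2d\nu\le\int wd^2dP+2\tau\|\psi h_1-\psi h_0\|_{(\beta)}.\qedhere$$
\end{proof}

We also need the following fact. If $\Psi$ is analytic and bounded by $n$ in a fixed complex neighbourhood of $I$, then
\begin{equation}\label{nik}
\sup_I|\Psi|\le C(\ln n)^2\int_I|\Psi|+n^{-2}.
\end{equation}
Indeed, by Bernstein's approximation theorem, $\Psi$ is within $n^{-3}$ on $I$ of a polynomial $R$ of degree at most $C\ln n$. Markov's inequality for $R'$ gives $\sup_I|R|\le C(\ln n)^2\int_I|R|$.

\medskip\noindent\textbf{1) Case $0\le r<\rho$.}
Let $h_0=f_{[\bar m]}$ if $r>0$, and $h_0=f^\circ_{[\bar m]}$ if $r=0$. Put $E=\int\bar w(f-h_0)^2dP$. If $r=0$, then \eqref{A3}, \eqref{wbar} and $\|h_0\|_\infty\le C\sqrt T$ give $E\le CT^{-2a}$. If $r>0$, then \eqref{tail} with $r$ in place of $\rho$ gives $E\le CTe^{-2B\bar m^r}$.

The candidate $(f,P,h_0)$ lies in some $\mathcal K_j$ with $2^{-j}\le2E+2^{-n}$. If the selection is made in a set $\mathcal K_{j'}$, then $j'\ge j$, and we take $h_1=\tilde f$. Otherwise $\|h\|_{(\eta)}\le\Lambda$. We then take $h_1=h_{[\bar m]}$, and \eqref{tail} gives $\|h-h_1\|_\infty\le n^{-c\eta}$.

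Apply \eqref{B2} with $w=\bar w$. The functions $\psi,\psi h_0,\psi h_1$ have bandwidth $(1-\eta/2)T$ and $\LL_2$-norm at most $\Lambda^3$. The first term on the right of \eqref{B2} is thus at most
$$C\Lambda^4n^{-1/2+(1-\eta/2)^\rho/2}\le n^{-c\eta}.$$
Therefore $\|\tilde f-f\|_A^2\le C(E+n^{-c\eta})$. This is the claim, since $T^r+\ln T=o(\eta\ln n)$.

\medskip
In the next three cases $r=\rho$. Then $(f,P,f)\in\mathcal H_{\lfloor B/\eta\rfloor}$, so $\tilde f=h$ and $\|h\|_{(B-\eta)}\le\Lambda$. Given $m\asymp T$, put $h_0=f_{[m]}$, $h_1=h_{[m]}$ and $\delta=e^{-Bm^\rho}$. Since $e^{\eta m^\rho}\preceq1$, we have by \eqref{tail}
\begin{equation}\label{setup}
\|h_0\|_{(B)}+\|h_1\|_{(B)}\preceq1,\qquad\|f-h_0\|_\infty+\|h-h_1\|_\infty\preceq\delta .
\end{equation}
Our choices of $m$ will satisfy $\delta^2\le n^{-\gamma}$, so it suffices to prove $\|d\|_A^2\preceq n^{-\gamma}$.

\medskip\noindent\textbf{2) Case $r=\rho>1$, or $r=\rho=1$ and $B\le\beta$.}
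Let $\beta_1=2^{\rho-1}\beta$. Decreasing $B$ enlarges $\mathcal F$, so we may assume $B\le\beta_1$. Take $m=T/2$ and $w=1$. Then $n^{1/4}\delta\ge1$, and \eqref{setup} gives $\|h_i\|_{(\beta_1)}\preceq n^{1/4}\delta$. Since $\beta|s+t|^\rho\le\beta_1(|s|^\rho+|t|^\rho)$, Young's inequality yields
$$\|dh_i\|_{(\beta)}\le\sqrt m\,\|d\|_{(\beta_1)}\|h_i\|_{(\beta_1)}\preceq\sqrt n\,\delta^2 .$$
The same bound holds for $\|d\|_{(\beta)}$. By \eqref{B2}, $\int d^2dP\preceq\delta^2=n^{-B/(2^\rho\beta)}$.

\medskip\noindent\textbf{3) Case $r=\rho<1$.}
Take $m^\rho=\ln n/(2\max(B+\beta,2^\rho\beta))$ and $w=\bar w$, and put $y^2=\int\bar wd^2dP$. By \eqref{wbar} with $s>\rho$, we have $\bar w\le n^{-2}$ outside $I$. Hence $\|\psi\|_2\le Cy+1/n$.

Write $(\psi h_i)(x)=(2\pi)^{-1}\int_{-m}^mh_i^*(t)e^{-itx}\psi(x)dt$. The function $e^{-itx}\psi(x)$ has bandwidth $m+|t|+\eta T/2$. So, by \eqref{setup},
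$$\|\psi\|_{(\beta)}+\|\psi h_i\|_{(\beta)}\preceq\|\psi\|_2\max_{0\le t\le m}e^{\beta(m+t)^\rho-Bt^\rho}.$$
The derivative of the exponent has the sign of the increasing function $\beta(t/(m+t))^{1-\rho}-B$. The maximum is thus attained at an endpoint, and equals $\sqrt n\,\delta$. Now \eqref{B2} gives $y^2\preceq\delta y+\delta^2$, whence $y^2\preceq\delta^2=n^{-\gamma}$.

\medskip\noindent\textbf{4) Case $r=\rho=1$ and $B>\beta$.}
Take $m=(\ln n)/B$, so that $\delta=1/n$, and assume $d\ne0$. By \eqref{setup}, the entire functions $h_0,h_1,d$ are bounded on $|\Im z|\le B$ by a number $D_n$ with $1\le D_n\preceq1$.

We test against a Blaschke product, a device familiar from the theory of widths (Fisher and Micchelli~(1980)). Let
$$\Pi(z)=\prod_y\Big(\pm\tanh\frac{\pi(z-y)}{4\beta}\Big),$$
where $y$ runs over the real zeros of $d$, with multiplicity. As $d$ has exponential type, it has $O(R)$ zeros in $[-R,R]$. With suitable signs, the product therefore converges locally uniformly in $|\Im z|<2\beta$, and $\Pi d\ge0$ on $\R$. We have $|\Pi|\le1$ on $|\Im z|\le\beta$, with equality on the boundary lines. The maximum principle, applied with finite partial products, gives $|d/\Pi|\le D_n$ on this strip.

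Let $\psi(z)=\Pi(z)e^{-z^2}$. Parseval's formula on the lines $\Im z=\pm\beta$ shows that $\|\psi\|_{(\beta)}+\|\psi h_1\|_{(\beta)}\preceq1$. Since $\psi d\ge0$ on $\R$, \eqref{B1} and \eqref{A3} give $\int_I|\Pi d|\preceq n^{-1/2}$. Put $d_1=d/D_n$. By \eqref{nik},
$$|\Pi d_1|\le e^{-N}\text{ on }I,\qquad N=(1/2-o(1))\ln n .$$

With $\mu$ from Lemma~\ref{equil}, let $s=\ln|d_1|+NU_B$ and $S=\max(0,\sup_\R s)<\infty$. The function $s$ is bounded above and subharmonic in $0<|\Im z|<B$, and is nonpositive on $|\Im z|=B$. By the three lines theorem, $s\le(1-\beta/B)S$ on $|\Im z|=\beta$.

On the strip $|\Im z|\le\beta$, consider
$$s_+=\ln|d_1\Pi|+N(U_B+U_\beta),\qquad s_-=\ln|d_1/\Pi|+N(U_B-U_\beta).$$
Both are bounded above and equal $s$ on the boundary lines. The function $s_+$ is subharmonic off $I$ and nonpositive on $I$. The function $s_-$ is subharmonic in the whole strip, because $U_B-U_\beta=\Re(H_\beta-H_B)$. By the Phragm\'en--Lindel\"of principle, both are at most $(1-\beta/B)S$, and so is their average $s$. Hence $S\le(1-\beta/B)S$, so $S=0$. On $A$ we obtain $d^2\le D_n^2e^{-2N\gamma_*}\preceq n^{-\gamma_*}$.

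\medskip\noindent\textbf{5) Case $r>\rho$.}
For every $B'$ there is $L'$ with $\mathcal S_{a,r,B}(L)\subset\mathcal S_{0,\rho,B'}(L')$. If $\rho<1$, the claim follows from Case~3 by letting $B'\to\infty$.

Let $\rho\ge1$. Put $u=1-1/\rho$ and $v=1-1/r$, fix $0<\epsilon<(v-u)/3$, and set
$$m=(\ln n)^{1/r+\epsilon},\quad\theta=m^{-\rho}\ln n,\quad R_0=(\ln n)^{u+\epsilon},\quad R_1=(\ln n)^{v-2\epsilon}.$$
We have $\theta\to\infty$ and
$$\sup_{t\ge0}\big((\theta+1)t^\rho-Bt^r\big)\le C\theta^{r/(r-\rho)}=o(\ln\Lambda).$$
Thus $\|f\|_{(\theta+1)}\le\Lambda$, so that $\tilde f=h$ and $\|h\|_{(\theta)}\le\Lambda$. Take $h_0=f_{[m]}$ and $h_1=h_{[m]}$. By \eqref{tail}, $\|f-h_0\|_\infty+\|h-h_1\|_\infty\preceq1/n$. Also $|h_i(z)|\le\sqrt m\Lambda e^{m|\Im z|}\preceq1$ for $|\Im z|\le R_1$.

Let $w(x)=\sinc^{2\lceil\ln n\rceil}(x/R_0)$. Then $w\ge n^{-o(1)}$ on $I$, and $w\le n^{-2}$ for $|x|\ge eR_0$. The functions $\psi,\psi h_0,\psi h_1$ have bandwidth $o(T)$. With $y=\sup_I|d|$, inequality \eqref{B2} and inequality \eqref{nik} for $d^2$ give
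$$y^2\preceq n^{-1/2}\sup_{|x|\le eR_0}|d(x)|+n^{-2}.$$
Apply Hadamard's three circles theorem to $d((z+1/z)/2)$, with radii $1$, $2eR_0$ and $R_1$. It bounds the supremum by $n^{o(1)}y^{1-\lambda}$, where
$$\lambda=\frac{\ln(2eR_0)}{\ln R_1}\longrightarrow\frac{u+\epsilon}{v-2\epsilon}.$$
Hence $y^2\preceq n^{-1/(1+\lambda)}$. Letting $\epsilon\to0$ gives the exponent $v/(u+v)=\gamma$. \hfill$\Box$

\subsection{Proof of Theorem \ref{lower}}

After rescaling $Y$, we may assume that $\xi$ is independent of $X$ with the standard normal density $\varphi$. All regression functions below tend to zero uniformly, so \eqref{A2} holds. For $r>0$ we use here that $\|f\|_\infty\le C\|f\|_{\mathcal S}$.

For a function $\Delta$ with $(1+|x|)\Delta\in\LL_2(\R)$, put
$$\|\Delta\|_F^2=\int\big(|\Delta^*|^2+|(\Delta^*)'|^2\big)\big(|F|+|F'|\big)^2 .$$
By \eqref{A4},
\begin{equation}\label{crude}
\|\Delta\|_F\le C\|(1+|x|)\Delta\|_2 .
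\end{equation}
As in Fan~(1991), we control divergences through a heavy-tailed reference density.

\begin{lem}\label{chi}
Let $(f_\pm,P_\pm)$ satisfy $|f_\pm|\le1/2$ and $(P_-*f_\varepsilon)(z)\ge c/(1+z^2)$. Suppose that the measures $\Delta_j=f_+^jP_+-f_-^jP_-$, $j\ge0$, have densities with $(1+|x|)\Delta_j\in\LL_2(\R)$. Then the densities $p_\pm$ of $(Y,Z)$ satisfy
$$\iint\frac{(p_+-p_-)^2}{p_-}\le C\Big(\sum_{j\ge0}\|\Delta_j\|_F\Big)^2 .$$
\end{lem}

\begin{proof}
Expanding $\varphi(y-f_\pm(x))$ gives
$$(p_+-p_-)(y,z)=\sum_{j\ge0}\frac{(-1)^j\varphi^{(j)}(y)}{j!}(\Delta_j*f_\varepsilon)(z).$$
Cauchy's estimate on the unit circle gives $|\varphi^{(j)}(y)|/j!\le\varphi(y)e^{|y|+1/2}$. Moreover $p_-(y,z)\ge c\varphi(y)e^{-|y|}/(1+z^2)$. We conclude by Minkowski's inequality, since Parseval's formula gives $\int(1+z^2)(\Delta_j*f_\varepsilon)^2\le C\|\Delta_j\|_F^2$.
\end{proof}

Call two models \emph{close} if Lemma~\ref{chi} applies and $\sum_j\|\Delta_j\|_F=O(n^{-1/2})$. The chi-square divergence of their $n$-samples is then bounded. We use two standard consequences (Tsybakov~(2009), Theorems~2.2 and~2.12).
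\begin{itemize}
\item Two close models in $\mathcal F$ give the lower bound $c\|f_+-f_-\|_A^2$.
\item (Assouad's lemma.) Let $f_\vartheta=\sum_i\vartheta_ih_i$, with $\vartheta_i=\pm1$ and the $h_i$ orthogonal in $\LL_2(A)$. If these models lie in $\mathcal F$, and those differing in one sign are uniformly close, the lower bound is $c\sum_i\|h_i\|_A^2$.
\end{itemize}

Fix an integer $J$ such that $f_\varepsilon\ge c$ on an interval of length $3/J$. Let $P_0$ have a constant density $c_0\in(g_0,1/2)$ on $I$, and put its remaining mass on the points $j/J$, $|j|>J$, proportionally to $j^{-2}$. Then $(P_0*f_\varepsilon)(z)\ge c/(1+z^2)$. Except in Case~3, the design is $P_0$ and the regression functions vanish at its atoms, so that $\Delta_j=c_0(f_+^j-f_-^j)\ind_I$.

\medskip\noindent\textbf{1) Case $\rho=r=0$.}
Let $\psi\ne0$ be smooth and supported in $(0,1)$, with $|\psi|\le1$. Let
$$H(x)=\sum_{0\le l<2^q}t_l\psi(x-l),\qquad\text{where}\quad\sum_lt_lz^l=\prod_{0\le l<q}(1-z^{2^l}).$$
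The $t_l=\pm1$ are the Prouhet--Thue--Morse signs. For every odd $j$,
$$(H^j)^*(t)=(\psi^j)^*(t)\prod_{0\le l<q}(1-e^{i2^lt}).$$
Uniformly in odd $j$, this transform and its derivative are bounded in $\LL_2(\R)$ and are $O(|t|^{q-1})$ on $[-1,1]$. As $q-1\ge\alpha$, a change of variable gives $\|H^j(m(\cdot-x))\|_F\le Cm^{-\alpha-1/2}$ for $x\in I$.

Take $\asymp m$ functions $h_i=cm^{-a}H(m(\cdot-x_i))$ with disjoint supports in $A$. Interpolation between integer orders shows that $\|f_\vartheta\|_{\mathcal S}^2\le L$ for small $c$. Changing one sign affects only the odd powers of $f_\vartheta$, so $\sum_j\|\Delta_j\|_F\le Cm^{-a-\alpha-1/2}$. With $m\asymp n^{1/(2a+2\alpha+1)}$, Assouad's lemma gives the bound $cm^{-2a}\asymp\Phi_n$.

\medskip\noindent\textbf{2) Case $\rho=0<r$.}
Let $s(x)=\sin^{2q}(\pi Jx)\sinc^{4m}(x/m)$. Its bandwidth, and hence each of its derivatives, is bounded uniformly in $m$. Let $b_l(x)=\cos(\pi lx)$ if $r\le1$. If $r>1$, let $b_l$ be the Legendre polynomial of degree $l$, normalized in $\LL_2(I)$. Let $V$ be the span of $b_m,\dots,b_{2m-1}$, with the norm of $\LL_2(I)$, and let $h\in V$ have norm one.

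If $r\le1$, then $sh$ has bandwidth $Cm$ and $\|sh\|_2\le Cm$, so $\|sh\|_{\mathcal S}\le e^{Cm^r}$. If $r>1$, then $sh$ has bounded bandwidth and $|h(x)|\le C^m(1+|x|)^{2m}$. Since $(1+|x|)|\sinc(x/m)|\le2m$, we get $\|sh\|_{\mathcal S}\le e^{Cm\ln m}$. Take $m=\lfloor c(\ln n)^{1/r}\rfloor$ if $r\le1$ and $m=\lfloor c\ln n/\ln\ln n\rfloor$ if $r>1$, with $c$ so small that $\|sh\|_{\mathcal S}\le n^{1/8}$.

For $\psi$ in the Sobolev space $\mathbb H^q(\R)$, we have $|\int_I\psi sh|\le Cm^{-q}\|\psi\|_{\mathbb H^q}$. For Legendre polynomials this is Jackson's theorem. For cosines it holds because the restriction of $\psi s$ to $I$ extends to a periodic function of class $\mathbb H^q$. Thus $sh\ind_I$ has norm $O(m^{-q})$ in $\mathbb H^{-q}$ and $O(1)$ in $\LL_2$, hence $O(m^{-\alpha})$ in $\mathbb H^{-\alpha}$. The same is true of $xsh\ind_I$. Therefore $\|sh\ind_I\|_F\le Cm^{-\alpha}$.

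The measures $b_l^2dx$ on $I$ converge weakly to the uniform law or to the arcsine law, and $s\ge c\sin^{2q}(\pi Jx)$ on $I$. Hence $\int_As^2b_l^2\ge c$ for large $l$. The quadratic form $h\mapsto\|sh\|_A^2$ on $V$ thus has trace at least $cm$, and its eigenvalues lie in $[0,1]$. At least $cm/2$ of them are therefore at least $c/2$.

Let $h^{(i)}$ be corresponding orthonormal eigenvectors, and let $h_i=m^\alpha n^{-1/2}sh^{(i)}$. These functions are orthogonal in $\LL_2(A)$, and $\|f_\vartheta\|_{\mathcal S}\le n^{-1/3}$. Changing one sign gives $\|\Delta_1\|_F\le Cn^{-1/2}$ and, by \eqref{crude}, $\sum_{j\ge2}\|\Delta_j\|_F\le Cn^{-2/3}$. Assouad's lemma gives the bound $cm^{2\alpha+1}/n\asymp\Phi_n$.

\medskip\noindent\textbf{3) Case $\rho>0$ and $0\le r\le\rho$.}
Fix $c_1<1$ and a probability density $p_0$ of finite bandwidth such that $p_0(x)\le Ce^{-\sqrt{|x|}}$, and $g_0<c_1p_0<g_1$ on $I$. To obtain $p_0$, convolve the uniform density on an interval slightly larger than $I$ with a concentrated rescaling of the density $|\chi^*|^2/\|\chi^*\|_2^2$.

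For large $\omega$, let $P_\omega$ be the probability on $(\pi/\omega)\mathbb Z\setminus I$ with masses proportional to $x^{-2}$. For a trigonometric polynomial $G$ with mean one, put
$$P_\pm=c_1p_0(x)G(\pm\omega x)dx+(1-c_1)P_\omega .$$
If $\omega\to\infty$ and $G\to1$ uniformly, these are probability measures satisfying \eqref{A3} and $(P_\pm*f_\varepsilon)(z)\ge c/(1+z^2)$. By \eqref{A4}, for every fixed $\lambda>1$,
\begin{equation}\label{high}
\Delta^*=0\text{ on }[-\lambda T,\lambda T]\quad\Longrightarrow\quad\|\Delta\|_F\le Cn^{-1/2}\|(1+|x|)\Delta\|_2 .
\end{equation}

If $r=0$, take $G=1$, $\omega=2T$ and $f_\pm=\pm c\,\omega^{-a}\sin(\omega x)$. Multiplying by a fixed smooth cutoff shows that $(\mathbf R)$ holds for small $c$. Only odd $j$ contribute, and $\Delta_j^*$ vanishes on $|t|\le\omega-C$. The models are close by \eqref{high}, which gives the bound $cT^{-2a}$.

If $r>0$, fix $\epsilon>0$. Let $K=\lceil\ln n\rceil$, $\theta=K^{-2}$ and
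$$V(x)=2\sum_{l=1}^K\sin(2lx),\qquad G(x)=1-\tan\theta\;V(x-\theta).$$
Then $G\to1$ uniformly. Put $G_j(x)=\cos^j(x-\theta)G(x)$. Since $V(x)\sin x=\cos x-\cos((2K+1)x)$, a translation by $\theta$ and parity give
\begin{equation}\label{alias}
\int_{-\pi}^\pi G_j(x)\sin x\,dx=\sin\theta\int_{-\pi}^\pi\cos^jx\,\cos((2K+1)x)\,dx=0
\end{equation}
for $0\le j\le2K$. For these $j$, the odd trigonometric polynomial $G_j(x)-G_j(-x)$ thus contains only frequencies of modulus at least $2$.

Let $\omega=(1+\epsilon)T/2$, $R=(\ln n)^3$ and $\zeta=p_0*\ind_{[-2R,2R]}$, and put
$$f_\pm(x)=\delta\zeta(x)\cos(\omega x\mp\theta),\qquad\delta=e^{-(1+\epsilon)B\omega^r}.$$
Then $\|f_\pm\|_{\mathcal S}\le C\delta\sqrt R\,\omega^ae^{B(\omega+C)^r}\to0$. The two functions agree at the atoms of $P_\omega$, so
$$\Delta_j(x)=c_1\delta^j\zeta(x)^jp_0(x)\big[G_j(\omega x)-G_j(-\omega x)\big].$$
We have $0\le\zeta\le1$, and $1-\zeta\le n^{-2}$ on $[-R,R]$. By \eqref{crude} and the decay of $p_0$, replacing $\zeta$ by $1$ changes $\sum_j\|\Delta_j\|_F$ by $O(n^{-2})$. After this replacement, \eqref{alias} shows that $\Delta_j^*$ vanishes on $|t|\le2\omega-C$ for $j\le2K$. These terms sum to $O(n^{-1/2})$ by \eqref{high}. The others sum to $O(\delta^{2K})=O(n^{-2})$ by \eqref{crude}. The models are therefore close, and
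$$\|f_+-f_-\|_A^2=4\delta^2\sin^2\theta\,\|\zeta\sin(\omega\,\cdot)\|_A^2\ge c\delta^2K^{-4}.$$
As $\epsilon$ is arbitrary, we obtain the bound $\exp\{-2B(T/2)^r(1+o(1))\}$. For $r=\rho$, this is $n^{-B/(2^\rho\beta)-o(1)}$.

\medskip\noindent\textbf{4) Case $0<r=\rho<1$.}
It remains to prove the bound with exponent $B/(B+\beta)$. Fix $B'>B$ and $0<\beta'<\beta$. Define $m$ by $e^{(B'+\beta')m^\rho}=\sqrt n$, and let $f_\pm=\pm\delta\chi(x)\cos(mx)$ with $\delta=e^{-B'm^\rho}$.

The function $|t|^\rho$ is subadditive. This gives $\|f_\pm\|_{\mathcal S}\to0$ and, with Young's inequality, $\|\chi^j\|_{(\beta')}+\|x\chi^j\|_{(\beta')}\le C^j$. For odd $j$, $\cos^j(mx)$ is a convex combination of the functions $e^{ilmx}$ with $l\ne0$. For such $l$,
$$|F(t)|+|F'(t)|\le Ce^{-\beta'|t|^\rho}\le Ce^{-\beta'm^\rho}e^{\beta'|t+lm|^\rho}.$$
Hence $\|\Delta_j\|_F\le(C\delta)^je^{-\beta'm^\rho}$ for odd $j$, and the models are close. The lower bound is $c\delta^2=cn^{-B'/(B'+\beta')}$. Let $B'\to B$ and $\beta'\to\beta$.

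\medskip\noindent\textbf{5) Case $r\ge\rho>1$.}
Let $u=1-1/\rho$ and $v=1-1/r\ge u$. For a large integer $k$, let
$$s(x)=\sin^2(\pi Jx)\sinc^{2k}(x/k^v).$$
Let $Q$ be the monic orthogonal polynomial of degree $k$ for the weight $s$ on $I$. Its zeros lie in $I$, so $|Q(x)|\le(1+|x|)^k$ and $|sQ|\le(2k^v)^k|\sinc(x/k^v)|$. As $sQ$ has bandwidth $Ck^{1/r}$, we get $\|sQ\|_{\mathcal S}\le C_2^kk^{vk}$ for a constant $C_2$.

Take $f_\pm=\pm\delta sQ$ with $\delta=(2C_2)^{-k}k^{-vk}$. Since $\int_A\ln|x-y|dx\ge-C$ for $y\in I$, we have $\int_A\ln|sQ|\ge-Ck$. Jensen's inequality then gives $\|f_+\|_A^2\ge C^{-k}k^{-2vk}$.

The function $\Delta_1$ is supported in $I$, is bounded by $2^k\delta$, and is orthogonal to the polynomials of degree less than $k$. Taylor's formula gives
$$|\Delta_1^*(t)|+|(\Delta_1^*)'(t)|\le C^k\delta(1+|t|)^k/k!.$$
By \eqref{A4}, $\|\Delta_1\|_F\le C^k\delta k^{k/\rho-k}\le C^kk^{-(u+v)k}$. By \eqref{crude}, the remaining terms sum to $O((2^k\delta)^3)$, which obeys the same bound because $v\ge u$.

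The models are thus close if $(u+v)k\ln k\sim(1/2+\epsilon)\ln n$. As $\epsilon>0$ is arbitrary, the lower bound is $n^{-v/(u+v)-o(1)}$. For $r=\rho$ the exponent is $1/2$, and Case~3 supplies the other term of the minimum.

\medskip\noindent\textbf{6) Case $r=\rho=1$ and $B>\beta$.}
We use orthogonal polynomials for a varying weight, in the manner of Saff and Totik~(1997). Take $\mu$ from Lemma~\ref{equil}, and put $\phi=\phi_\mu$, $N=k/\mu(I)$ and $s(x)=\sin^2(\pi Jx)e^{-x^2}$.

Consider monic polynomials $Q$ of degree $k\to\infty$ with zeros in $I$. Suppose that their zero counting measures, divided by $N$, converge weakly to $\mu'$. For every interval $E\subset I$, the map $y\mapsto\int_E\ln|x-y|dx$ is continuous, so
\begin{equation}\label{logint}
\frac1N\int_E\ln|Q|\longrightarrow\int_E\phi_{\mu'} .
\end{equation}
If $\mu'=\mu$, then also
\begin{equation}\label{descent}
|Q|\le e^{N\phi+o(N)}\quad\text{uniformly on }\mathbb C,
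\end{equation}
and $|Q|=e^{N\phi+o(N)}$ uniformly outside any neighbourhood of $I$. Away from $I$, this follows from weak convergence and the equality of the total masses. Near $I$, bound $\ln|z-y|$ by the continuous kernel $\max(\ln|z-y|,-l)$. The corresponding potentials of $\mu$ decrease to $\phi$ locally uniformly as $l\to\infty$, by Dini's theorem.

Now let $Q$ be the monic orthogonal polynomial of degree $k$ for the weight $se^{-2N\phi}$ on $I$. Comparing it with monic polynomials that satisfy \eqref{descent}, we get
\begin{equation}\label{norm}
\int_IQ^2se^{-2N\phi}\le e^{o(N)}.
\end{equation}
Let $\mu'$ be a limit point of its normalized zero counting measures. Jensen's inequality, \eqref{logint} and \eqref{norm} give $\int_E(\phi_{\mu'}-\phi)\le0$ for every interval $E\subset I$. Thus $\phi_{\mu'}\le\phi$ almost everywhere on $I$. As $\mu'(I)=\mu(I)$, the first identity in \eqref{cheb} forces equality almost everywhere, and the second gives $\mu'=\mu$. So \eqref{logint} and \eqref{descent} hold for $Q$, with $\mu'=\mu$.

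Fix $\epsilon>0$ and let $f_\pm=\pm e^{-\epsilon N}sQe^{NH_B}$. By \eqref{descent},
$$|f_\pm|\le|s|\,e^{-N(U_B+\epsilon)+o(N)}\qquad\text{on }|\Im z|<2B .$$
For some $B'\in(B,2B)$ we have $U_B\ge-\epsilon/2$ on $|\Im z|\le B'$. Shifting the line of integration gives $|f_\pm^*(t)|\le o(1)e^{-B'|t|}$, so $\|f_\pm\|_{\mathcal S}\to0$. Jensen's inequality and \eqref{logint}, on a small interval in $A$ containing a minimizer of $U_B$, give
$$\|f_+\|_A^2\ge e^{-2N(\gamma_*+2\epsilon)}.$$

Choose $\beta'<\beta$ and a rectangular contour $\mathcal C$ around $I$, contained in $|\Im z|\le\beta'$, on which $U_\beta\le\epsilon$. Let $\psi$ be entire. By Hermite's interpolation formula, $\psi e^{-NH_\beta}$ equals on $I$ a polynomial of degree less than $k$ plus $Q\Theta$, where
$$\Theta(x)=\frac1{2\pi i}\oint_{\mathcal C}\frac{\psi(z)e^{-NH_\beta(z)}}{Q(z)(z-x)}dz,\qquad|\Theta|\le e^{\epsilon N+o(N)}\sup_{\mathcal C}|\psi| .$$
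On $I$ we have $H_B+H_\beta=-1-2\phi$. Orthogonality and \eqref{norm} therefore give
$$\Big|\int_I\psi f_+\Big|=e^{-(1+\epsilon)N}\Big|\int_I\Theta Q^2se^{-2N\phi}\Big|\le e^{-N+o(N)}\sup_{\mathcal C}|\psi| .$$
Take $\psi(x)=e^{itx}$ and $\psi(x)=xe^{itx}$, for which $\sup_{\mathcal C}|\psi|\le Ce^{\beta'|t|}$. By \eqref{A4}, $\|\Delta_1\|_F\le e^{-N+o(N)}$. Since $U_B\ge1/2$ on $I$, \eqref{crude} gives the same bound for the sum of the remaining terms. The models are close if $N\sim(1/2+\epsilon)\ln n$. Letting $\epsilon\to0$ gives the bound $n^{-\gamma_*-o(1)}$.

\medskip\noindent\textbf{7) Case $0<\rho\le1$ and $r>\rho$.}
The models with $f_\pm=\pm n^{-1/2}\sin^2(\pi Jx)\sinc x$ are close by \eqref{crude}. They give the bound $c/n$. This covers the last entries of Table~\ref{rates}. \hfill$\Box$

\end{document}
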